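# Morel's conjecture on the variety of maximal tori, with integral coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group over a perfect field $k$, and let $N$ be the normalizer of a maximal torus. We prove that $G/N$ is strongly dualizable in $\mathrm{SH}(k)$, without inverting the characteristic, and that its $\mathbb A^1$-Euler characteristic is $1\in \mathrm{GW}(k)$. This proves the strong form of Morel's conjecture and extends it to non-split groups. In characteristic $p$ we show that $G/N$ is stably contractible modulo $p$. We deduce an integral splitting principle for arbitrary $G$-torsors.

## 1. Introduction

Reductive groups are connected. We write $X_G$ for the scheme of maximal tori of $G$. Thus $X_G=G/N$, where $N$ is the normalizer of any maximal torus. This variety is smooth, affine and of even dimension, and it depends only on the adjoint group of $G$.

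A smooth variety $Y$ is *dualizable* if $\Sigma^\infty_+Y$ is strongly dualizable in $\mathrm{SH}(k)$. It then has an Euler characteristic $\chi(Y)\in\mathrm{End}(\mathbf 1_k)=\mathrm{GW}(k)$. If $e$ is the exponential characteristic of $k$, every smooth variety is dualizable in $\mathrm{SH}(k)[1/e]$; see [EK, Theorem 3.2.1], which extends results of Riou.

The strong form of Morel's conjecture [Le, Conjecture 2.1] states that $\chi(X_G)=1$ for split $G$ over a perfect field. The weak form states that $\chi(X_G)$ is a unit. The best previous results that I know are the following.

* Levine [Le] proved the strong form for $\mathrm{GL}_2$ and $\mathrm{SL}_2$ in characteristic $\ne2$.
* Joshua and Pelaez [JP] proved it for split $G$ when $\sqrt{-1}\in k$, with $e$ inverted.
* Ananyevskiy [An, Theorem 5.1] proved the weak form for all reductive groups over all fields. In characteristic $p$ he either inverts $p$ or assumes dualizability. He deduced a splitting principle for Nisnevich locally trivial torsors.
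* Carlsson and Joshua [CJ] obtained splittings for Borel constructions, again with $e$ inverted.

Our first theorem replaces "is a unit" by "equals $1$" in every case of Ananyevskiy's theorem. Over perfect fields it also removes the restrictions in positive characteristic.

**Theorem A.** *Let $G$ be a reductive group over a field $k$.*

1. *If $k$ is perfect, or if $G$ is split, then $X_G$ is dualizable in $\mathrm{SH}(k)$ and $\chi(X_G)=1$ in $\mathrm{GW}(k)$.*
2. *For arbitrary $k$ and $G$, we have $\chi(X_G)=1$ in $\mathrm{GW}(k)[1/e]$. The equality holds in $\mathrm{GW}(k)$ whenever $X_G$ is dualizable.*

We do not prove integral dualizability for general non-split groups over imperfect fields. The dualizability in (1) comes from the next result.

**Theorem B.** *Let $G$ be a reductive group over a field $k$ of characteristic $p>0$. Let $P\to S$ be any $G$-torsor over a smooth variety, and let $f:P/N\to S$ be the projection.*

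1. *For every Rost cycle module $M$ with $pM=0$, the map $f^*:A^*(S,M)\to A^*(P/N,M)$ is bijective. In particular, $\mathrm{CH}^*(BG)/p\cong \mathrm{CH}^*(BN)/p$.*
2. *If $k$ is perfect, then $p$ acts invertibly on the cofiber of $\Sigma^\infty_+f$ in $\mathrm{SH}(k)$.*

No condition relates $p$ to the order of the Weyl group. The statement is special to coefficients at the characteristic: for example, $\mathrm{Pic}(X_{\mathrm{PGL}_2})=\mathbb Z/2$ in characteristic $\neq 2$.

**Theorem C.** *Let $G$ be a reductive group over a perfect field $k$, and let $P\to S$ be any $G$-torsor over a smooth variety. Then $\Sigma^\infty_+(P/N)\to\Sigma^\infty_+S$ has a section in $\mathrm{SH}(k)$. Hence pullback to $P/N$, where the torsor reduces to $N$, is split injective in every cohomology theory represented in $\mathrm{SH}(k)$.*

Section 2 treats characteristic zero by localizing with respect to the circle $x^2+y^2=1$, where Joshua and Pelaez use a split torus. Section 3 specializes to odd characteristic. Section 4, which is independent of Sections 2 and 3, proves Theorem B(1). Section 5 completes the proofs.

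We use two standard facts repeatedly.

**(F1)** Over a noetherian scheme of finite dimension, the pullback functors from $\mathrm{SH}$ to the residue fields are jointly conservative [BH, Proposition B.3].

**(F2)** Let $K/F$ be finite separable. The transfer $\mathbf 1_F\to\Sigma^\infty_+\mathrm{Spec}\,K$ followed by the projection is the trace form of $K/F$ [Ho, Theorem 1.9]. So this form annihilates every object that vanishes over $K$.

## 2. Characteristic zero

In this section $\operatorname{char}k=0$.

Hoyois's trace formula [Ho, Theorem 1.3] says the following. Let $g$ be an endomorphism of a smooth proper variety $Y$. Suppose that the fixed scheme $Y^g$ is smooth and that $1-g$ is invertible on its conormal bundle $\mathcal N$. Then
$$\operatorname{tr}(g)=\int_{Y^g}\langle 1-g\mid\mathcal N\rangle\,d\chi .$$
The integrand is an element of $\mathrm{End}(\mathbf 1_{Y^g})$ whose value at each point is $\langle\det(1-g)\rangle$. For $\omega\in\mathrm{End}(\mathbf 1_V)=[\Sigma^\infty_+V,\mathbf 1]$, the integral $\int_V\omega\,d\chi$ is the composite of $\omega$ with the transfer $\mathbf 1\to\Sigma^\infty_+V$.

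By Morel's theorems [Mo], the sphere spectrum is connective, and its zeroth homotopy sheaf is the unramified sheaf $\underline{\mathrm{GW}}$. For smooth $V$, the image of $\omega$ in $\underline{\mathrm{GW}}(V)$ is therefore determined by its values at the generic points. This image determines the value of $\omega$ at every point. When $V$ is proper it also determines $\int_V\omega\,d\chi$, as one sees by composing with $\mathbf 1\to\tau_{\le0}\mathbf 1$.

We use the compactly supported Euler characteristic $\chi_c:K_0(\mathrm{Var}_k)\to\mathrm{GW}(k)$; see [ABOWZ, LPS]. It is additive and agrees with $\chi$ on smooth projective varieties. On a smooth variety of dimension $d$ it equals $\langle-1\rangle^d\chi$. In particular $\chi_c(X_G)=\chi(X_G)$.

Let $\mathrm{SO}_2$ be the torus $x^2+y^2=1$. Let $\mathrm O_2=\mathrm{SO}_2\rtimes\langle w\rangle$, where the involution $w$ acts by inversion.

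**Proposition 2.1.** *Let $Y$ be a smooth affine or smooth projective variety.*

1. *If a torus $T$ acts on $Y$ and $E$ is a $T$-torsor over $k$, then $\chi_c(E\times^TY)=\chi_c(Y)$.*
2. *If $\mathrm O_2$ acts on $Y$, then $\chi_c(Y)=\chi_c(Y^{\mathrm{SO}_2})$.*

*Proof.* By equivariant resolution, $Y$ has an equivariant smooth projective compactification whose boundary is a union of invariant smooth divisors, possibly disconnected, that meet transversally. Inclusion–exclusion is compatible with twisting and with taking fixed points. So we may assume that $Y$ is projective.

In case (2), put $T=\mathrm{SO}_2$. Let $\lambda_Y\in\mathrm{End}(\mathbf 1_T)$ be the trace of the automorphism $(s,y)\mapsto(s,s^2y)$ of the $T$-scheme $T\times Y$. Its value at $s=1$ is $\chi(Y)$.

Let $K=k(T)$, and let $s\in T(K)$ be the generic point. No nontrivial geometric character of $T$ kills $s^2$. Hence the fixed scheme of $s^2$ is $Y^T_K$, and the trace formula applies. The generic value of $\lambda_Y$ is
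$$\int_{Y^T_K}\langle 1-s^2\mid\mathcal N\rangle\,d\chi. \tag{2.1}$$

(1) The torus $T$ acts on $E\times^TY$ with the same fixed scheme $Y^T$. The conormal bundle is the twist of $\mathcal N$, so the function $\det(1-s^2)$ is unchanged. Thus (2.1) is unchanged, and hence so is the value at $s=1$.

(2) It suffices to show that (2.1) equals $\chi(Y^T)_K$. Let $k'=k[i]/(i^2+1)$, and let $z=x+iy$ be the standard character of $T_{k'}$, evaluated at $s$. Write $z^n=x_n+iy_n$ with $x_n,y_n\in K$. Then
$$(1-z^{2n})(1-z^{-2n})=(2y_n)^2. \tag{2.2}$$

Decompose $Y^T_{k'}=\coprod F_{\mathbf n}$ according to the multiset $\mathbf n$ of conormal weights. Both $w$ and the conjugation of $k'/k$ exchange $F_{\mathbf n}$ and $F_{-\mathbf n}$. So $Y^T$ is a disjoint union of pieces $F$ indexed by the unordered pairs $\{\mathbf n,-\mathbf n\}$.

If $\mathbf n=-\mathbf n$, the determinant on $F$ is a square by (2.2). So $F$ contributes $\chi(F)$ to (2.1).

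If $\mathbf n\neq-\mathbf n$, then $w$ acts freely on $F$, and $F\cong F_{\mathbf n}\cong(F/w)_{k'}$. The determinant is the constant
$$d=\prod_{n\in\mathbf n}(1-z^{2n})\in (K')^\times,\qquad K'=K\otimes k'.$$
By multiplicativity of traces and [Ho, Theorem 1.9], $F$ contributes $\chi(F/w)\cdot\mathrm{Tr}_{K'/K}\langle d\rangle$. The norm of $d$ is a square by (2.2). Hence the binary form $\mathrm{Tr}_{K'/K}\langle d\rangle$ has determinant $-1$ modulo squares, so it is hyperbolic. The same holds for $\mathrm{Tr}_{K'/K}\langle1\rangle$. The contribution is therefore again $\chi(F)$. ∎

**Corollary 2.2.** *In characteristic zero, $\chi(X_G)=1$ for every reductive group $G$.*

*Proof.* We may assume that $G$ is adjoint. It is an inner twist of a quasi-split group $G^*$. By Steinberg's theorem [St, Theorem 11.1], every class in $H^1(k,G^*)$ comes from some maximal torus of $G^*$. By Proposition 2.1(1), we may therefore assume that $G$ is quasi-split.

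There is then a principal homomorphism $\mathrm{PGL}_2\to G$ over $k$. Indeed, the principal homomorphism attached to a pinning of the split form is fixed by the pinned automorphisms, so it descends.

The group $\mathrm{PGL}_2=\mathrm{PGL}(k')$ contains a copy of $\mathrm O_2$, generated by the conjugation of $k'$ and the torus $R_{k'/k}\mathbb G_m/\mathbb G_m\cong\mathrm{SO}_2$. Over $\bar k$, the map $\mathrm{SO}_2\to G$ is conjugate to the regular cocharacter $\rho^\vee$. Its centralizer is thus a maximal torus $T$ of $G$.

A maximal torus normalized by the connected group $\mathrm{SO}_2$ is centralized by it, and so equals $T$. The smooth scheme $X_G^{\mathrm{SO}_2}$ is therefore $\operatorname{Spec}k$. Apply Proposition 2.1(2). ∎

## 3. Specialization to odd characteristic

Let $R$ be the ring of Witt vectors of a perfect field of odd characteristic.

**Proposition 3.1.** *For an adjoint semisimple group scheme $G$ over $R$, the object $\Sigma^\infty_+X_G$ is dualizable in $\mathrm{SH}(R)_{(2)}$.*

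Let $\Gamma$ be a finite étale $R$-group scheme. Call a $\Gamma$-scheme *good* if it is equivariantly of the form $\overline Y\setminus\bigcup D_i$, where $\overline Y$ is smooth and projective over $R$, and the $D_i$ are $\Gamma$-stable smooth divisors, possibly disconnected, that meet transversally over $R$.

It is enough for the boundary to be a $\Gamma$-stable relative normal crossings divisor. One then blows up its strata in order of increasing dimension, and groups the divisors by the step at which they arise. Products of good schemes are good. A good scheme is dualizable in $\mathrm{SH}(R)$, by homotopy purity and the dualizability of Thom spectra over smooth projective schemes.

**Lemma 3.2.** *Suppose that $\Gamma$ has a central series with quotients $\mathbb Z/2$ and acts freely on a good $\Gamma$-scheme $Y$. Then $Y/\Gamma$ is good for the trivial group.*

*Proof.* Let $\sigma$ generate the first term of the series. The fixed scheme $F=\overline Y^\sigma$ is smooth and $\Gamma$-stable, and it lies in the boundary. Since $2$ is invertible, near each point of $F$ there are étale coordinates that are eigenfunctions of $\sigma$ and include equations of the $D_i$ through that point.

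Blow up $F$. In these coordinates one sees that the exceptional divisor and the strict transforms of the $D_i$ meet transversally. The new fixed scheme is the exceptional divisor. Near it, $\sigma$ acts by $(x_1,x_2,\dots)\mapsto(-x_1,x_2,\dots)$, and the boundary is a union of coordinate hyperplanes.

The quotient has coordinates $(x_1^2,x_2,\dots)$ there, and the quotient map is étale elsewhere. So $Y/\sigma$ is good for $\Gamma/\sigma$. Conclude by induction. ∎

*Proof of Proposition 3.1.* Let $G_0$ be the pinned split form over $\mathbb Z$, with maximal torus $T_0$. Let $N_0$ be the normalizer of $T_0$ in $\mathrm{Aut}(G_0)$, and let $P=\mathrm{Isom}(G_0,G)$. Then $X_G=P/N_0$.

*A finite subgroup.* We follow the idea of [CGR]. The finite group $N_0(\mathbb Z)$ is an extension of $N_0/T_0$ by $T_0(\mathbb Z)$. Let $\Gamma_0$ be a Sylow $2$-subgroup of it. Over $R$, put
$$H=T_0\Gamma_0,\qquad m=|H/T_0|,\qquad \Gamma=T_0[2m]\,\Gamma_0 .$$
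Then $\Gamma_0\cap T_0=T_0[2]$, and $H$ has odd index in $N_0$. The group $\Gamma$ is finite étale of $2$-power order. Galois acts on it through the $2$-group $(\mathbb Z/2m)^\times$, so $\Gamma$ has a series as in Lemma 3.2.

We claim that every $N_0$-torsor over a field over $R$ reduces to $\Gamma$ after a separable extension of odd degree. Since $[N_0:H]$ is odd, it reduces to an $H$-torsor $Q$ over such an extension $F$. Let $T'$ be the twist of $T_0$ by $Q$. Then $Q/\Gamma_0$ is a torsor under $T'/T'[2]$, and $Q/\Gamma$ is the induced torsor under $T'/T'[2m]$.

The map between these two tori is identified with multiplication by $m$ on $T'$. It kills $H^1(F,T')$, because $T'$ splits over an extension of degree dividing $m$. So $Q/\Gamma$ has an $F$-point, which proves the claim.

*Descent.* The Čech nerve of the smooth map $P/\Gamma\to X_G$ has terms
$$Y_j=\bigl(P\times(N_0/\Gamma)^j\bigr)/\Gamma .$$
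Consider the map $\operatorname{colim}\Sigma^\infty_+Y_j\to\mathbf 1$ in $\mathrm{SH}(X_G)_{(2)}$. It becomes an equivalence at every field-valued point that lifts to $P/\Gamma$. Forms of odd rank are units in $\mathrm{GW}(F)_{(2)}$. By the claim, (F2) and (F1), the map is an equivalence.

So in $\mathrm{SH}(R)_{(2)}$, the compact object $\Sigma^\infty_+X_G$ lies in the localizing subcategory generated by the compact objects $\Sigma^\infty_+Y_j$. It therefore lies in the thick subcategory that they generate. By Lemma 3.2, it remains to show that $P$ and $N_0/\Gamma$ are good $\Gamma$-schemes.

*Compactifications.* Let $\overline G_0$ be the wonderful compactification over $R$ [DS]. It is smooth and projective, with relative normal crossings boundary. Translations and automorphisms of $G_0$ extend to it. Then $P\times^{G_0}\overline G_0$ is a compactification of $P$ of the required kind, with $a\in\mathrm{Aut}(G_0)$ acting by $(u,x)\mapsto(ua,a^{-1}xa)$.

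Finally, $N_0/\Gamma=N_0\times^H(H/\Gamma)$, and $H/\Gamma=T_0/T_0[2m]\cong T_0$. The group $H$ acts on this torus by translations and by automorphisms of the root system. The action extends to the projective toric scheme of the fan of Weyl chambers. This scheme is smooth, because the fundamental coweights form a basis of the cocharacter lattice of an adjoint group. ∎

**Corollary 3.3.** *For a reductive group $G$ over any field $k$ of odd characteristic, $\chi(X_G)=1$ in $\mathrm{GW}(k)_{(2)}$.*

*Proof.* Extensions of odd degree are injective on $\mathrm{GW}$, so we may replace $k$ by its perfect closure. Take $G$ adjoint. Torsors under the smooth affine group $\mathrm{Aut}(G_0)$ lift from $k$ to $R=W(k)$, so $G$ lifts to $R$. By Proposition 3.1, the lift gives an Euler characteristic in $\mathrm{End}(\mathbf 1_R)_{(2)}$.

Apply the unit map to Hermitian $K$-theory [PW]. This map is compatible with base change and induces Morel's isomorphism over fields. We obtain a class in $\mathrm{GW}(R)_{(2)}$ that restricts to the Euler characteristics of the two fibers. The map $\mathrm{GW}(R)\to\mathrm{GW}(\operatorname{Frac}R)$ is injective, since $R$ is a discrete valuation ring containing $1/2$. So this class is $1$ by Corollary 2.2. ∎

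## 4. Acyclicity at the characteristic

In this section all fields have characteristic $p>0$ and may be imperfect. **All cycle modules are killed by $p$.**

### 4.1. Cycle modules

For a cycle module $M$ over $Y$, Rost [Ro] defines a complex $\bigoplus_{y\in Y}M(k(y))$. Its homology is $A_j(Y,M)$ when graded by dimension, and $A^i(Y,M)$ when graded by codimension. We use localization sequences, homotopy invariance, and their usual consequences: first Chern class operators and the projective bundle formula. We also use the following.

* For a smooth map $\rho:Y'\to Y$, the groups $y\mapsto A^q(Y'_y,M)$ form a cycle module $A^q[\rho;M]$ over $Y$. There is a spectral sequence $A^i(Y,A^q[\rho;M])\Rightarrow A^{i+q}(Y',M)$, compatible with smooth base change [Ro, §§7–8].
* Morphisms of smooth varieties induce functorial pullbacks. For a closed immersion $\iota$ of smooth varieties, $\iota^*\iota_*=(\mathrm{pr}^*)^{-1}\sigma_*$, where $\mathrm{pr}$ and $\sigma$ are the projection and the zero section of the normal bundle [Ro, §§11–12].

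Call a smooth $k$-variety $X$ *acyclic* if, for all $M$ over $k$, pullback gives $A^0(X,M)=M(k)$, and $A^i(X,M)=0$ for $i>0$.

By the spectral sequence, a smooth map with acyclic fibers induces an isomorphism on $A^*(-,M)$, for every $M$ over the target. If the fibers satisfy only the condition on $A^0$, the pullback is still bijective on $A^0$ and injective on $A^1$.

**Theorem 4.1.** *For every reductive group $G$ over a field $k$ of characteristic $p$, the variety $X_G$ is acyclic.*

This implies Theorem B(1), because the fibers of $f$ are the varieties of maximal tori of inner forms of $G$. For the assertion on Chow groups, take $M=K^M_*/p$ and let $S$ approximate $BG$.

We argue by induction on the number of roots, for all fields at once. Tori give a point, so we may assume that $G$ is adjoint of rank $r\ge1$.

The plan is as follows. A localization argument and a dimension bound show that the relative cohomology of $BN\to BG$ vanishes in positive degrees. Degree zero is handled directly in the Lie algebra. The use of the torus action on $\mathrm{GL}_n/G$ goes back to Quillen. Combining it with a dimension bound is inspired by the regularity theorems of Symonds [Sy] and Totaro [To].

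### 4.2. Rank one

Here $G=\mathrm{PGL}_1(Q)$ for a quaternion algebra $Q$. Maximal tori correspond, functorially in the base, to quadratic étale subalgebras of $Q$. Hence
$$X_G=\mathbb P(Q/k)\setminus\{\mathrm{Trd}^2-4\,\mathrm{Nrd}=0\}.$$
If $p=2$, this is $\mathbb A^2$.

If $p$ is odd, it is the complement of a smooth conic in $\mathbb P^2$. Since $2$ is invertible on $M$, a transfer argument lets us pass to a quadratic extension and assume that the conic is $\mathbb P^1$. The pushforward $A^{i-1}(\mathbb P^1,M)\to A^i(\mathbb P^2,M)$ is multiplication by $2$ on $M(k)$ for $i=1$, and the identity for $i=2$. Acyclicity follows by localization.

From now on $r\geq2$.

### 4.3. Degree zero

**Lemma 4.2.** $A^0(X_G,M)=M(k)$.

*Proof.* Let $\mathfrak g=\operatorname{Lie}G$ and $\mathfrak t=\operatorname{Lie}T$, for a maximal torus $T$. Since $G$ is adjoint, the differentials $d\alpha$ of the roots are nonzero and span $\mathfrak t^*$ over $\bar k$. Let $\mathfrak t^{\rm reg}$ be the complement of their kernels.

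The map $G\times^N\mathfrak t^{\rm reg}\to\mathfrak g$ is étale. It is injective on geometric points, since $Z_G(x)^\circ=T$ for $x\in\mathfrak t^{\rm reg}$. So it is an open immersion, say with image $\mathfrak g^{\rm rs}$. We obtain a map
$$\tau:\mathfrak g^{\rm rs}\to X_G,\qquad x\mapsto Z_G(x)^\circ,$$
which exhibits $\mathfrak g^{\rm rs}$ as a dense open subset of a vector bundle over $X_G$. Hence $\tau^*$ is injective on $A^0$.

We have $A^0(\mathfrak g,M)=M(k)$. So it suffices to show that, for $a\in A^0(X_G,M)$, the class $\tau^*a$ has zero residue at every codimension one point $y\in\mathfrak g$.

Put $K=k(y)$ and regard $y$ as an element of $\mathfrak g(K)$. Every nilpotent element is conjugate into the nilradical of a Borel subalgebra [Bo, 14.26], so the nilpotent cone has codimension at least $r\geq2$. Thus $y$ is not nilpotent. For large $j$, the element $s=y^{[p^j]}\in\mathfrak g(K)$ is then semisimple and nonzero.

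The group $L=Z_{G_K}(s)^\circ$ is reductive of maximal rank, with Lie algebra $\mathfrak l=\ker\operatorname{ad}s$ [Bo, 9.1, 11.8, 13.19]. It is a proper subgroup, since the $d\alpha$ span $\mathfrak t^*$. Moreover $y\in\mathfrak l$, and $\operatorname{ad}y$ is invertible on $\mathfrak g_K/\mathfrak l$.

Let $\mathcal O$ be the henselization of $\mathcal O_{\mathfrak g,y}$. We lift $L$ to $\mathcal O$. The roots of $L$ are those with $d\alpha(s)=0$, so every root in their integral span is a root of $L$. Hence $L$ is the connected centralizer of its scheme-theoretic center $Z(L)$. By smoothness of $X_G$, a maximal torus of $L$ lifts to a maximal torus of $G_{\mathcal O}$. The subgroup $Z(L)$ lifts to a subgroup of multiplicative type of that torus. Its connected centralizer $L'\subset G_{\mathcal O}$ is a reductive group scheme lifting $L$.

The adjoint action map $G_{\mathcal O}\times\operatorname{Lie}L'\to\mathfrak g_{\mathcal O}$ is smooth at $(1,y)$, because $[\mathfrak g_K,y]+\mathfrak l=\mathfrak g_K$. By Hensel's lemma, after conjugating $L'$ we may assume that the tautological element $x\in\mathfrak g(\mathcal O)$ lies in $\operatorname{Lie}L'$. Spread these data out to a connected étale neighborhood $(V,v)\to(\mathfrak g,y)$ with $k(v)=K$.

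By induction, the fibers of $X_{L'}\to V$ are acyclic. So the pullback of $a$ along $X_{L'}\to X_G$ comes from a class $b\in A^0(V,M)$.

At the generic point of $V$, the element $x$ is semisimple. Geometrically it therefore lies in the Lie algebra of a maximal torus of $L'$, and this torus must be $\tau(x)$. So $\tau(x)$ is a rational section of $X_{L'}\to V$, and $\tau^*a=b$ in $M(k(V))$. Hence $\tau^*a$ has zero residue at $v$, and therefore at $y$. ∎

### 4.4. Equivariant groups

Choose an embedding $G\subset H=\mathrm{GL}_n$. Let $D\subset B\subset H$ be the diagonal torus and the upper triangular subgroup. Put
$$\nu=\dim H/B,\qquad Z=H/G,\qquad Z'=H/N,\qquad\pi:Z'\to Z.$$
The varieties $Z$ and $Z'$ are smooth. They are affine, since $G$ and $N^\circ$ are reductive. The stabilizer $G_z\subset H_{k(z)}$ of a point $z\in Z$ is an inner form of $G$. The fiber $\pi^{-1}(z)$ is $X_{G_z}$, with its conjugation action.

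Fix a cycle module $M$ over $k$ and an integer $q\ge0$. To each $G$-torsor $\rho$ over a variety, attach the cycle module $\mathcal M=A^q[\rho;M]$. This assignment is compatible with pullbacks and isomorphisms of torsors. We use these coefficients throughout.

Let $U$ be the variety of injective linear maps $k^n\to k^l$, with its free right $H$-action. Let $C$ be $H$ or a subtorus of $D$. For a $C$-variety $Y$ with an equivariant map to $Z$, put $Y_C=U\times^CY$. It carries the $G$-torsor pulled back from $U\to U/G=Z_H$. For smooth $Y$, define
$$A^i_C(Y)=A^i(Y_C,\mathcal M),\qquad l\gg i.$$
This is independent of $l$ by the usual double fibration argument [EG], which uses only localization and homotopy invariance. For $C=1$ it equals $A^i(Y,\mathcal M)$, with $\mathcal M$ attached to the pullback of the torsor $H\to Z$.

Let $\Delta^*_C$ be the cohomology of the cone of $\pi^*$ on cycle complexes. Thus there is an exact sequence
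$$A^i_C(Z)\to A^i_C(Z')\to\Delta^i_C\to A_C^{i+1}(Z)\to A_C^{i+1}(Z').$$
First Chern classes act on $\Delta_C^*$, since they are defined by zero-section pushforward and flat pullback, both of which commute with $\pi^*$ on complexes. Let $t_1,\dots,t_n$ be the Chern classes of the coordinate characters of $D$.

Lemma 4.2 applies to all forms of $G$ over all fields. Hence
$$\Delta_H^i=0\quad\text{for }i\le0. \tag{4.1}$$

### 4.5. A dimension bound

**Lemma 4.3.** *For $Y=Z$ or $Z'$, we have $A^i(Y,\mathcal M)=0$ for $i>\nu$. Hence $\Delta^i_1=0$ for $i>\nu$.*

*Proof.* Write $Y=H/J$. Every geometric $B$-orbit in $Y$ has dimension at least $\dim B-\dim J=\dim Y-\nu$. So it suffices to show that every $\alpha\in A_j(Y,\mathcal M)$ comes from a $B$-stable closed subset of dimension at most $j$. We adapt Hirschowitz's argument for Chow groups; see [FMSS].

The group $B$ is an iterated semidirect product of copies of $\mathbb G_a$ and $\mathbb G_m$. Suppose that $\alpha$ comes from a closed subset $V$ of dimension at most $j$ that is stable under a subgroup $B'\subset B$. Let $E\subset B$ be a copy of $\mathbb G_a$ or $\mathbb G_m$ that normalizes $B'$, with coordinate $s$. We replace $V$ by a subset that is also stable under $E$.

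The automorphism $\theta(s,y)=(s,sy)$ of $E\times Y$ lifts to the $G$-torsor, so it acts on $A_*(E\times Y,\mathcal M)$. The class $\beta=\theta_*\mathrm{pr}^*\alpha$ comes from $\mathcal V=\theta(E\times V)$. By homotopy invariance and localization,
$$\beta=\mathrm{pr}^*\alpha_0+\{s\}\,\mathrm{pr}^*\alpha_1,$$
where the second term is absent if $E=\mathbb G_a$. Restricting to the identity of $E$ gives $\alpha_0=\alpha$.

Restrict $\beta$ to $s\neq0$, multiply by $\{-s^{-1}\}$, and take the boundary at $s=\infty$. Since $\{-s^{-1},s\}=0$, the result is $\alpha$. So $\alpha$ comes from the fiber $V_\infty$ at infinity of the closure $\overline{\mathcal V}\subset\mathbb P^1\times Y$. This fiber has dimension at most $j$.

The set $\overline{\mathcal V}$ is stable under $B'$ acting on $Y$, and under $E$ acting diagonally. As $E$ fixes $\infty$, the set $V_\infty$ is stable under both groups. Iterating proves the lemma. ∎

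### 4.6. Localization

**Lemma 4.4.** *Each $t_j$ acts locally nilpotently on $\Delta_D^*=\bigoplus_i\Delta^i_D$.*

*Proof.* The groups $A_D^*(Y)$ are modules over $\Lambda=\mathbb F_p[t_1,\dots,t_n]$. It suffices to show that $\pi^*:A_D^*(Z)\to A^*_D(Z')$ becomes bijective at every prime $\mathfrak p\ne(t_1,\dots,t_n)$ of $\Lambda$. For then each $t_j$ is locally nilpotent on the kernel and cokernel of $\pi^*$, and hence on $\Delta_D^*$.

The characters $\lambda$ of $D$ with $c_1(\lambda)\in\mathfrak p$ form a proper subgroup of $X^*(D)$ containing $pX^*(D)$. They are exactly the characters that are trivial on a certain subgroup scheme $\mu\cong\mu_p^d$ of $D$, with $d\ge1$.

*Restriction to fixed points.* Let $Y$ be a smooth affine $D$-variety over $Z$. The fixed scheme $Y^\mu$ is smooth [CGP, A.8.10]. Its ideal is generated by finitely many $D$-eigenfunctions $f_a$ whose weights $\lambda_a$ are nontrivial on $\mu$. Where $f_a$ is invertible, the line bundle of $\lambda_a$ is trivial.

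By localization sequences, $\prod_ac_1(\lambda_a)$ therefore annihilates $A_D^*(Y\setminus Y^\mu)$. This product is not in $\mathfrak p$. So pushforward along $\iota:Y^\mu\to Y$ is bijective at $\mathfrak p$. The same argument applies to the normal bundle of $\iota$, whose $\mu$-fixed scheme is the zero section. The formula for $\iota^*\iota_*$ in §4.1 now shows that $\iota^*$ is bijective at $\mathfrak p$.

Apply this to $Z$ and $Z'$. It remains to show that the smooth map $(Z')^\mu\to Z^\mu$ has acyclic fibers.

*The fibers.* Let $z\in Z^\mu$, so that $\mu\subset G_z$. The group $L=Z_{G_z}(\mu)^\circ$ is reductive [CGP, A.8.12]. It is a proper subgroup, because $G_z$ has trivial scheme-theoretic center.

The group $L$ has maximal rank. To see this, work over an algebraic closure, where $\operatorname{Lie}\mu$ is spanned by commuting semisimple elements. Take their connected centralizers successively. By [Bo, 9.1, 11.8, 13.19], each is reductive of maximal rank, and its Lie algebra contains all these elements. So some maximal torus $T'$ centralizes $\operatorname{Lie}\mu$, and hence $\operatorname{Lie}\mu\subset\operatorname{Lie}T'$. Since $\mu$ is infinitesimal of height one, $\mu\subset T'$. Thus $T'\subset L$.

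Finally, $\mu$ is connected and the automorphism scheme of a torus is étale. So a maximal torus of $G_z$ is normalized by $\mu$ if and only if it is centralized by $\mu$, that is, contained in $L$. The fiber $(X_{G_z})^\mu$ is therefore $X_L$, which is acyclic by induction. ∎

### 4.7. Proof of Theorem 4.1

We first show that $\Delta^*_H=0$. Suppose that $\Delta^i_H\ne0$. Then $i\ge1$ by (4.1).

For $Y=Z$ or $Z'$, the space $Y_D$ is an iterated affine bundle over a full flag bundle on $Y_H$. So
$$A^*_D(Y)=\bigoplus_{0\le a_j\le n-j}t_1^{a_1}\cdots t_n^{a_n}\,A^*_H(Y),$$
compatibly with $\pi^*$. The top monomial has degree $\nu$. Hence $\Delta_D^{i+\nu}\ne0$.

Let $D_m\subset D$ be the product of the first $m$ factors. The map $Y_{D_{m-1}}\to Y_{D_m}$ is a $\mathbb G_m$-torsor. Localization in the associated line bundle gives exact sequences
$$\Delta^j_{D_m}\to\Delta^j_{D_{m-1}}\to\Delta^j_{D_m}\xrightarrow{\,t_m\,}\Delta^{j+1}_{D_m}.$$
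By Lemma 4.4 and descending induction, $t_1,\dots,t_m$ act locally nilpotently on $\Delta^*_{D_m}$ for every $m$.

If $\Delta^j_{D_m}\neq0$, there is thus a nonzero class killed by $t_m$ in some degree $j'\ge j$. The exact sequence gives $\Delta^{j'}_{D_{m-1}}\ne0$. Descending to $m=0$, we find $\Delta_1^j\ne0$ for some $j\ge i+\nu>\nu$. This contradicts Lemma 4.3.

So $\Delta^*_H=0$, for every $q$. Consider the $G$-torsor $U\to U/G$ and its pullback $U\times X_G\to U/N$. The map between their spectral sequences is, on $E_2$-terms,
$$A^i(U/G,\mathcal M)\to A^i(U/N,\mathcal M).$$
We have shown that it is bijective for all $q$, in a range of $i$ that tends to infinity with $l$. Hence $A^i(U,M)\to A^i(U\times X_G,M)$ is bijective for $l\gg i$. In that range this is the map $A^i(\operatorname{Spec}k,M)\to A^i(X_G,M)$. ∎

## 5. Proofs of the main theorems

### Proof of Theorem B(2)

Let $C$ be the cofiber of $\Sigma^\infty_+f$. It is compact, and we must show that $C/p=0$. The data descend to the perfect closure of a finitely generated field, so we may assume that $k$ has finite $2$-cohomological dimension.

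Over a perfect field of finite $2$-cohomological dimension, a compact object of $\mathrm{SH}(k)$ whose motive in $\mathrm{DM}(k,\mathbb Z)$ vanishes is zero [Ba, Conservativity Theorem I]. So it suffices to show that the motive of $C/p$ vanishes.

This motive is bounded below in the homotopy $t$-structure. If it is nonzero, it has a nonzero map to a shift of its lowest homotopy object $F$, and $pF=0$. By Déglise's theorem [De], the heart of $\mathrm{DM}(k,\mathbb Z)$ is equivalent to the category of cycle modules. Under this equivalence, $F$ represents cycle cohomology with coefficients in the corresponding module.

By Theorem B(1), there are no nonzero maps from the motive of $C$ to shifts of $F$. The same then holds for $C/p$, a contradiction. ∎

### Proof of Theorem A

Characteristic zero is Corollary 2.2. Let $\operatorname{char}k=p>0$.

*Dualizability.* Suppose that $k$ is perfect, and let $C$ be the cofiber of $\Sigma^\infty_+X_G\to\mathbf 1$. For $E\in\mathrm{SH}(k)$, consider the map
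$$\underline{\mathrm{Hom}}(C,\mathbf 1)\wedge E\to\underline{\mathrm{Hom}}(C,E).$$
Since $C$ is compact, $\underline{\mathrm{Hom}}(C,-)$ commutes with inverting $p$. As $C$ is dualizable in $\mathrm{SH}(k)[1/p]$, the map is an equivalence after inverting $p$. By Theorem B(2), $p$ is already invertible on both sides. Hence $C$ is dualizable, and so is $X_G$. For split $G$ over any field, dualizability follows by base change from $\mathbb F_p$.

*The value for $p$ odd.* The torsion in $\mathrm{GW}(k)$ is $2$-primary. Hence $\mathrm{GW}(k)\subset\mathrm{GW}(k)[1/p]\subset\mathrm{GW}(k)_{(2)}$, and Corollary 3.3 gives all the assertions.

*The value for $p=2$.* The rank of $\chi(X_G)$ is $1$ by [An, Corollary 3.2]. The rank identifies $\mathrm{GW}(k)[1/2]$ with $\mathbb Z[1/2]$, and it identifies $\mathrm{GW}(k)$ with $\mathbb Z$ when $k$ is perfect. This proves the first assertion of (2), and (1) for perfect fields. The split case of (1) follows by base change.

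Finally, suppose that $X_G$ is dualizable over an arbitrary field $k$ of characteristic $2$. Its Euler characteristic becomes $1$ over $k^{\rm sep}$, where $G$ splits. It remains to note that $\mathrm{GW}(k)\to\mathrm{GW}(k^{\rm sep})$ is injective. Indeed, a class is determined by its rank and its Witt class. An anisotropic bilinear form is a diagonal form whose entries are linearly independent over $k^2$, and this independence persists in separable extensions. ∎

### Proof of Theorem C

We first show that $\Sigma^\infty_+(P/N)$ is dualizable in $\mathrm{SH}(S)[1/e]$. Smooth pullback commutes with smash products and internal Homs. So a conservative smooth pullback detects dualizability.

Embed $G$ in $H=\mathrm{GL}_n$. Zariski locally, $P$ is pulled back from $H\to Z=H/G$. It therefore suffices to treat the object $\mathcal E=\Sigma^\infty_+(H/N)$ of $\mathrm{SH}(Z)[1/e]$. It is dualizable at the generic point by [EK]. By continuity of $\mathrm{SH}$, it is dualizable over a dense open subset $V\subset Z$.

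Let $\Omega=\{(h,z)\in H\times Z: hz\in V\}$, with projection $q:\Omega\to Z$. By equivariance, $q^*\mathcal E$ is dualizable. The fibers of $q$ are nonempty open subsets of affine spaces. Over an infinite residue field they have rational points. Over a finite residue field they have points over two extensions of coprime degrees, whose trace forms generate the unit ideal of $\mathrm{GW}$. By (F1) and (F2), $q^*$ is conservative. Hence $\mathcal E$ is dualizable.

There is therefore a Becker–Gottlieb transfer $\mathbf 1_S\to\Sigma^\infty_+(P/N)$ in $\mathrm{SH}(S)[1/e]$; see [Le, §1]. Its composite with the projection to $\mathbf 1_S$ is the relative Euler characteristic. By Theorem A(2), this composite equals $1$ at every point of $S$. It is thus invertible by (F1).

It follows that $\Sigma^\infty_+(P/N)\to\Sigma^\infty_+S$ has a section in $\mathrm{SH}(k)[1/e]$. Let $C$ be its cofiber in $\mathrm{SH}(k)$. Then the composite $\Sigma^\infty_+S\to C\to C[1/e]$ is zero. The second map is an equivalence, trivially if $e=1$ and by Theorem B(2) otherwise. So the first map is zero, and a section exists in $\mathrm{SH}(k)$. ∎
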